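# Exact Ground-state Entropy and Correlations of the Ising model on the Shastry–Sutherland lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact ground-state entropy of the Ising antiferromagnet on the Shastry–Sutherland lattice, together with the full spectrum of its transfer matrix and its spin correlations along a lattice diagonal. The solution extends to any weight $r$ for parallel spins on the diagonal bonds, with an ordering transition at $r=2+2\sqrt2$, and to all temperatures.

## 1 Introduction

We solve the antiferromagnetic Ising model on the Shastry–Sutherland (SS) lattice [1]. This is a square lattice of $N$ sites in which the squares of one checkerboard colour, called *filled*, each carry one diagonal bond. The diagonals alternate in direction, so that every site lies on exactly one of them. The energy is

$$H=\sum_{\langle ij\rangle}\sigma_i\sigma_j+2\alpha\sum_{\langle lm\rangle}\sigma_l\sigma_m, \tag{1}$$

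with the first sum over sides and the second over diagonals.

For $\alpha>1$ every diagonal is antiparallel in a ground state, and the entropy per site is $\frac12\log2$. At $\alpha=1$ the ground states are all configurations in which no triangle has three equal spins. A positive fraction $n_{fmd}$ of the diagonals is then parallel. The problem of counting these states goes back to [1].

The best results so far are numerical. Shastry, Sutherland, Mila and Rufino [2] used the corner transfer matrix renormalization group (CTMRG) and found an entropy $\Sigma=0.45877772$ and $n_{fmd}=0.20395387$. They also introduced a weight $r$ for each parallel diagonal, and proposed from their data that the correlation length behaves as $1/\log(4/r)$ for small $r$. Gessert, Janke and Weigel [3] found $\Sigma=0.45877778(10)$ by population annealing. They observed irregular sign changes in the correlations, and asked whether the thermal transition for $\alpha<1$ has a tricritical point.

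Since the lattice is planar, a determinant solution exists in principle [4]. The explicit solutions known to us concern other couplings. Equal couplings, $\alpha=\frac12$, are treated in [5]. Strečka [6] mapped the model to the 4-8 lattice, whose magnetization is known [7], but his mapping requires ferromagnetic diagonals. The dual Cairo lattice [8] has been solved for real couplings [9], most recently by Rojas through a free-fermion model with positive weights. The dual couplings of (1) with $\alpha>0$ are not all real.

Here we map (1) to a uniform free-fermion vertex model, one of whose weights is imaginary for the ground-state problem. We diagonalize its transfer matrices directly, without continuing any formula derived for positive weights. The main result is that at $\alpha=1$

$$\boxed{\;\Sigma=\frac14\log\frac{5+\sqrt{21}}2-\frac14\sum_{n=1}^\infty\frac1n\Big(-\frac27\Big)^nP_{n-1}\big(\sqrt{3/7}\,\big)^2=0.458777720906\ldots\;} \tag{2}$$

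where $P_n$ is the Legendre polynomial. We also find $n_{fmd}$ and the correlation length in closed form, prove the small-$r$ law proposed in [2], and show that there is no tricritical point. All decimals not attributed to others are hand evaluations of exact formulas.

## 2 Free-fermion form of the transfer matrix

Put $\tau=\sigma$ on one Néel sublattice and $\tau=-\sigma$ on the other. Consider a filled square with diagonal $l,m$ and remaining corners $p,p'$. We normalize its Boltzmann weight $W$ to be $1$ when $\tau_l\ne\tau_m$. When $\tau_l=\tau_m$ we then have $W=ry^j$, where $j$ counts the corners $p,p'$ whose spin differs from $\tau_l$, and

$$r=e^{4(1-\alpha)/T},\qquad y=e^{-4/T}. \tag{3}$$

We treat $r>0$ and $0\le y<1$ as independent, and define $\mathcal Z=\sum_\tau\prod W$ and $\Sigma(r,y)=\lim N^{-1}\log\mathcal Z$. The generalized model of [2] is the case $y=0$, and the ground-state entropy at $\alpha=1$ is $\Sigma(1,0)$. For $T>0$ the free energy per site is $-\alpha-T\Sigma(r,y)$.

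**§ A uniform vertex model.** Expanding $W$ in products of spins gives

$$8W=a+(a-8)\tau_l\tau_m+b\,\tau_p\tau_{p'}+c(\tau_l+\tau_m)(\tau_p+\tau_{p'})+b\,\tau_l\tau_m\tau_p\tau_{p'}, \tag{4}$$

where

$$a=r(1+y)^2+4,\qquad b=r(1-y)^2,\qquad c=r(1-y^2).$$

We also set $g=\sqrt{(a-8)b}$, on the positive real or positive imaginary axis, and $\delta=a-b>0$. Then

$$ab-c^2=c^2-g^2=4b\equiv\Delta. \tag{5}$$

Regard the filled squares as the vertices of a new square lattice, whose edges are the original sites. Call an edge occupied, $n=1$, if its spin occurs in the chosen term of (4). Summing over a spin forces its two squares to agree on $n$. This is the weak-graph expansion [10].

Assume $g\neq0$ and put $\kappa^2=g/b$. Multiply each term of (4) by $\kappa$ for every occupied corner $p,p'$, and by $\kappa^{-1}$ for every occupied corner $l,m$. Each site is of the first kind in one of its two squares and of the second kind in the other, so these factors cancel in $\mathcal Z$.

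The direction of the diagonal has now dropped out. Every vertex has weight $a$ if empty, $b$ if full, $g$ for a straight line and $c$ for a corner. Equation (5) contains the free-fermion condition $ab+g^2=2c^2$ of Fan and Wu [11]. For the ground states at $\alpha=1$,

$$(a,b,c,g)=(5,1,1,i\sqrt3).$$

**§ The row transfer matrix.** On an $L\times M$ torus with even sides, $\mathcal Z=\mathrm{Tr}\,\mathcal T_L^{M/2}$. Here $\mathcal T_L=\mathcal T_B\mathcal T_A$ is the two-row transfer matrix of [2].

The middle row can always be chosen so that all diagonals are antiparallel. Hence every entry of $\mathcal T_L$ lies between $1$ and $(2\max(1,r))^L$. Its leading eigenvalue $\lambda^{max}$ is therefore simple, and the eigenvector is even under spin reversal. The same bounds show that the entries of this vector agree up to a factor $e^{O(L)}$, and that $\mathcal Z=(\lambda^{max})^{M/2}e^{O(L)}$. Thus

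$$\Sigma=\lim_{L\to\infty}\frac1{2L}\log\lambda^{max},$$

however $L$ and $M$ tend to infinity.

In the basis $|n\rangle=2^{-1/2}\sum_\tau\tau^n|\tau\rangle$, the factors $\kappa$ are a similarity transformation. They turn $\mathcal T_L$ into

$$2^{-L}\prod_{j\ \rm even}R_{j,j+1}\prod_{j\ \rm odd}R_{j,j+1}. \tag{6}$$

The operator $R$ acts on $|00\rangle,|11\rangle$ and on $|10\rangle,|01\rangle$, respectively, as

$$R_e=\begin{pmatrix}a&c\\c&b\end{pmatrix},\qquad R_o=\begin{pmatrix}c&g\\g&c\end{pmatrix}.$$

We use Jordan–Wigner fermions $f_j$ in the standard way [12]. They are antiperiodic when $\sum n_j$ is even, which is the sector even under spin reversal, and periodic when it is odd.

Both $R_e$ and $R_o$ have determinant $\Delta$ and positive trace, so each is $\sqrt\Delta$ times the exponential of a traceless matrix. Pairs of traceless blocks are exactly the traceless quadratic forms in two fermion modes. Each layer of (6) is therefore a scalar times the exponential of a quadratic form. Consequently (6) factorizes into commuting blocks labelled by $\{q,-q\}$, where $q$ is the momentum per two sites. The overall scalar $2^{-L}\Delta^{L/2}=b^{L/2}$ supplies one factor $b$ for each $q$.

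**§ The one-particle problem.** Conjugation by the first layer sends $\sum_j(u_jf_j^\dagger+v_jf_j)$ to an operator of the same form, with coefficients $u',v'$. Comparing the matrix elements from even to odd states on sites $1,2$ gives

$$\begin{pmatrix}u_1'&-v_2'\\u_2'&v_1'\end{pmatrix}R_e=R_o\begin{pmatrix}u_1&-v_2\\u_2&v_1\end{pmatrix}. \tag{7}$$

Restrict to waves with $(u,v)_{j+2}=e^{iq}(u,v)_j$. The second layer is a translate of the first. The two layers together therefore act as the square of the map $(u,v)_j\mapsto e^{iq/2}(u',v')_{j-1}$.

Let $\zeta$ be an eigenvalue of this map, and put $\mu=\zeta e^{-iq/2}$ and $\nu=\zeta e^{iq/2}$. Then $(u',v')_1=\mu(u,v)_2$ and $(u',v')_2=\nu(u,v)_1$. Equation (7) becomes a linear system for $u_1,u_2,v_1,v_2$. By (5), its determinant is

$$\begin{vmatrix}a\nu-g&-c&0&c\mu\\-c&a\mu-g&-c\nu&0\\0&-c\mu&b\nu+g&-c\\c\nu&0&-c&b\mu+g\end{vmatrix}=-\Delta\mu\nu\,F(\mu+\mu^{-1},\nu+\nu^{-1}),$$

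where

$$F(X,Y)=a^2+b^2+2g^2-g\delta(X+Y)-\Delta XY. \tag{8}$$

This is the kernel of [11], now with possibly imaginary $g$. In terms of $w=\zeta+\zeta^{-1}$ and $\gamma=2\cos(q/2)$, the condition $F=0$ reads

$$\Delta(w^2+\gamma^2)+g\delta\gamma w=(a+b)^2. \tag{9}$$

Let $w_1,w_2$ be its roots. The four eigenvalues for two layers are $z_1^{\pm1},z_2^{\pm1}$, where

$$z_i+z_i^{-1}=w_i^2-2,\qquad |z_i|\ge1.$$

We write $\varepsilon(q)=\frac12\log|z_1z_2|$.

**§ The full spectrum.** For $q\ne0,\pi$, the four wave operators anticommute with one another and can be used as creation operators $d^\dagger$. The exponent of each layer has the form $d^\dagger\mathsf h\,d-\frac12\mathrm{tr}\,\mathsf h$. By (7), $\mathsf h$ is a difference of left and right multiplications by traceless matrices, so $\mathrm{tr}\,\mathsf h=0$.

The sixteen eigenvalues of the block $\{q,-q\}$ are therefore $b^2$ times the products over subsets of the list $z_1,z_2,z_1^{-1},z_2^{-1}$. The parity of a state is that of the size of the subset.

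The blocks $q=0,\pi$ are those of a two-site ring with $f_3=\pm f_1$. Let $\tilde R$ denote a matrix with its off-diagonal signs reversed. These blocks are:

| | even states | odd states |
|---|---|---|
| $q=0$ | $\frac14\tilde R_eR_e$ | $\frac14R_o^2$ |
| $q=\pi$ | $\frac14R_e^2$ | $\frac14\tilde R_oR_o=b\,\mathbb 1$ |

If such a block has even eigenvalues $bs^{\pm1}$ and odd eigenvalues $bt^{\pm1}$, its one-particle eigenvalues are $s^{\pm1}t^{\pm1}$. Its largest eigenvalue thus has modulus $be^{\varepsilon(q)}$. For $q=\pi$ that eigenvalue belongs to an even state.

*The spectrum of $\mathcal T_L$ consists of the products of one eigenvalue from each block. One takes either the momenta with $e^{iqL/2}=-1$ and even total parity, or those with $e^{iqL/2}=1$ and odd total parity.* The case $g=0$ follows by continuity.

### 2.1 Results for the entropy Σ from the row transfer matrix

The leading eigenvector lies in the even sector, where the largest modulus in every block is attained by an even state. Therefore

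$$\log\lambda^{max}=\frac L2\log b+\sum_{j=1}^{L/2}\varepsilon\Big(\frac{2\pi(2j-1)}L\Big). \tag{10}$$

By Jensen's formula, the mean of $\log|F|$ over $|\zeta|=1$ is $\log\Delta+\varepsilon(q)$. Let a bar denote the average over $X=2\cos\theta_1$ and $Y=2\cos\theta_2$ with uniform angles. For all $r$ and $y$ we obtain

$$\Sigma(r,y)=\frac14\log b+\frac1{4\pi}\int_0^\pi\varepsilon(q)\,dq=\frac14\,\overline{\log|F/4|}. \tag{11}$$

**§ Zero temperature and finite widths.** At $y=0$ we have $a=r+4$, $b=c=r$ and $g^2=r(r-4)$. Equation (9) becomes

$$r(w^2+\gamma^2)+g\gamma w=(r+2)^2.$$

Its discriminant is $r[4(r+2)^2-(3r+4)\gamma^2]>0$. For $r\le4$, where $g$ is imaginary or zero, the roots are thus of the form $w,-w^*$. Hence $|z_1|=|z_2|=e^\varepsilon$ and $4\cosh\varepsilon=|w|^2+|w^2-4|$.

The product of the roots gives $r|w|^2=(r+2)^2-r\gamma^2$. Evaluating the quadratic at $w=\pm2$ gives $r^2|w^2-4|^2=(r^2+4-r\gamma^2)^2-4g^2\gamma^2$. Together, for $0<r\le4$,

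$$4r\cosh\varepsilon(q)=r^2+2r+4-2r\cos q+\sqrt{(2r\cos q+4-r^2)^2+4r(4-r)(1+r)}. \tag{12}$$

The ground-state entropy at $\alpha=1$ is therefore

$$\Sigma=\frac1{4\pi}\int_0^\pi\operatorname{arccosh}\frac{7-2\cos q+\sqrt{(3+2\cos q)^2+24}}4\;dq. \tag{13}$$

Table 1 compares (10) with the numerical diagonalization in [2].

| $L$ | exact entropy per site | value in [2] |
|---|---|---|
| 4 | $\frac14\operatorname{arccosh}\frac{7+\sqrt{33}}4\approx0.456592$ | 0.456592 |
| 6 | $\frac16\operatorname{arccosh}\frac{3+\sqrt{10}}2+\frac1{12}\operatorname{arccosh}\frac72\approx0.458905$ | 0.458905 |
| $\infty$ | Eq. (2) or (13) | 0.45877772 |

*Table 1. Ground-state entropy of the $L\times\infty$ system at $\alpha=1$.*

**§ The Legendre series.** At $r=1$, $y=0$ we have $F/4=2-(X+i\sqrt3)(Y+i\sqrt3)$. The product has modulus at least $3$. We may therefore expand the logarithm in (11) in powers of $2$ divided by this product, and the series converges uniformly. Each term factorizes, and the required averages are

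$$\overline{\log|X+i\sqrt3|}=\log\frac{\sqrt3+\sqrt7}2,\qquad \overline{(X+i\sqrt3)^{-n}}=(i\sqrt7)^{-n}P_{n-1}\big(\sqrt{3/7}\,\big).$$

The first is Jensen's formula. The second is Laplace's integral [13],

$$P_{n-1}(x)=\frac1\pi\int_0^\pi\big(x+\sqrt{x^2-1}\cos\theta\big)^{-n}d\theta\qquad(x>0).$$

This proves (2).

To evaluate the series, note that $p_n=7^{n/2}P_n(\sqrt{3/7})$ obeys $(n+1)p_{n+1}=(2n+1)\sqrt3\,p_n-7np_{n-1}$. The sequence begins $1,\sqrt3,1,-3\sqrt3,-21,-21\sqrt3,7$. Since $|P_n|\le1$, the error in (2) after twenty terms is below $10^{-13}$.

**§ Where Σ is analytic.** If $g$ is imaginary, $\operatorname{Im}F=0$ forces $Y=-X$, and then $F=\delta^2+4c^2+\Delta X^2>0$. If $g$ is real, $F$ is a weighted mean of its corner values

$$F(2,2)=(\delta-2g)^2,\qquad F(-2,-2)=(\delta+2g)^2,\qquad F(\pm2,\mp2)=(a+b)^2. \tag{14}$$

So $F$ has a zero in $[-2,2]^2$ only when $2g=\delta$, and then only at $X=Y=2$.

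The product $F(X,Y)F(-X,-Y)$ is a polynomial in $r$ and $y$, and it is positive away from this line. By (11), $\Sigma$ is real analytic wherever $2g\neq\delta$. At $y=0$ the only exception is $g=2$, that is,

$$r_c=2+2\sqrt2. \tag{15}$$

### 2.2 Results for ξ and $n_{fmd}$ at zero temperature

**§ Correlation length.** As in [2], we define $\xi^{-1}=\lim_{L\to\infty}\log|\lambda^{max}/\lambda^{(2)}|$, where $\lambda^{(2)}$ is an eigenvalue of $\mathcal T_L$ of second largest modulus. The unit of length is two rows. Let $0<r\le4$.

At $q=0$ the even eigenvalues are $(\sqrt{1+r}\pm1)^2$. The odd ones are $(r\pm g)^2/4$, of modulus $r$. So the leading state of every block is even. Relative to it, the largest odd eigenvalue has modulus $e^{-\varepsilon(q)}$, and the other even eigenvalues have modulus at most $e^{-2\varepsilon(q)}$.

The square root in (12) has derivative at most $2r$ with respect to $\cos q$. Hence $\varepsilon$ is smallest at $q=0$, where $\cosh\varepsilon(0)=1+2/r$. Since $\varepsilon$ is smooth and periodic, its sums over periodic and antiperiodic momenta differ by $o(1)$. It follows that $\xi^{-1}=\varepsilon(0)$, or

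$$\xi^{-1}=2\operatorname{arcsinh}\frac1{\sqrt r}=\log\frac4r+\frac r2+O(r^2). \tag{16}$$

This proves the small-$r$ law proposed in [2]. At $r=1$ the subleading eigenvalues form a complex pair, and

$$\frac{\lambda^{(2)}}{\lambda^{max}}\to(3-2\sqrt2)\,e^{\pm2\pi i/3},\qquad \xi=\frac1{\log(3+2\sqrt2)}=0.567296\ldots$$

This is larger than the CTMRG value $0.476859$ in [2]. A finite bond dimension is known to underestimate correlation lengths [14], which may explain the difference.

**§ Fraction of parallel diagonals.** Since $\log\mathcal Z$ is convex in $\log r$, we have $n_{fmd}=2r\,\partial_r\Sigma$ wherever the derivative exists. Put $G=F/4=r^2+4-g(X+Y)-rXY$. Then $r\partial_rG=G+r^2-4-2r(X+Y)/g$, and so

$$n_{fmd}=\frac12+\frac12\,\overline{(r^2-4-4rX/g)/G}.$$

First take $4<r<r_c$, so that $0<g<2$. Averaging $1/G$ over $Y$ gives $[G(X,2)G(X,-2)]^{-1/2}$. Substitute $\tan\frac{\theta_1}2=\sqrt{\frac{2-g}{2+g}}\tan\frac\theta2$ and use (14). This gives

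$$\frac{d\theta_1}{\sqrt{G(X,2)G(X,-2)}}=\frac{d\theta}{4(1+r)\sqrt{1-k^2\cos^2\theta}},\qquad X=\frac{2(g+2\cos\theta)}{2+g\cos\theta},$$

with $k=r^2/[4(1+r)]$. Symmetrizing under $\theta\to\pi-\theta$, we find

$$n_{fmd}=\frac12+\frac1{4\pi(1+r)}\int_0^{\pi/2}\Big[r^2-4-\frac{16r\sin^2\theta}{4+r(4-r)\cos^2\theta}\Big]\frac{d\theta}{\sqrt{1-k^2\cos^2\theta}}. \tag{17}$$

Both sides are analytic for $0<r<r_c$, so (17) holds on this whole interval. At $r=1$ it becomes

$$n_{fmd}=\frac12-\frac7{24\pi}\Big[4\,\Pi\big(-\tfrac34,\tfrac18\big)-K\big(\tfrac18\big)\Big]\approx0.20395387, \tag{18}$$

in agreement with [2]. Here $\Pi(t,k)=\int_0^{\pi/2}(1-t\sin^2\theta)^{-1}(1-k^2\sin^2\theta)^{-1/2}d\theta$ and $K(k)=\Pi(0,k)$.

### 2.3 Results for spin correlations from the diagonal transfer matrix

We return to general $r,y$, with $g\ne0$ and $2g\ne\delta$. Let $C(n)=\langle\sigma_0\sigma_n\rangle=\langle\tau_0\tau_n\rangle$ for two sites $n$ steps apart on a diagonal line through the empty squares. The sites on such a line form a row of vertical edges of the vertex lattice. We work on an infinite cylinder with an even number $L$ of these edges around it, and then let $L\to\infty$.

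Let $U$ be the row transfer matrix of the uniform vertex model. It is symmetric. Up to a constant, the spin transfer matrix for two such rows is $\mathcal K^{-1}U^2\mathcal K$, with $\mathcal K=\prod_j\kappa^{(-1)^jn_j}$. Its entries in the spin basis are positive, because the interior spins can again be chosen to make all diagonals antiparallel. We therefore need only the even sector.

**§ The leading eigenvector.** Free-fermion transfer matrices of this kind are diagonalized in [15]. We give a derivation, since we must identify the leading state when $g$ is imaginary.

Represent $U$ by the Grassmann polynomial

$$\sum_{n,n'}\langle n'|U|n\rangle\,\bar\chi_1^{n_1'}\cdots\bar\chi_L^{n_L'}\chi_L^{n_L}\cdots\chi_1^{n_1}.$$

Let $e_j$ be the occupation of the horizontal edge to the right of vertex $j$. To each state of this vertex attach its weight times $(-1)^{n_je_j}\eta_{j-1}^{e_{j-1}}\bar\chi_j^{n_j'}\chi_j^{n_j}\bar\eta_j^{e_j}$. Because $ab+g^2=2c^2$, the eight terms sum to

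$$a\exp\Big\{\frac ga(\bar\chi_j\chi_j+\eta_{j-1}\bar\eta_j)+\frac ca\big[\eta_{j-1}(\bar\chi_j+\chi_j)+(\bar\chi_j-\chi_j)\bar\eta_j\big]\Big\}.$$

Multiply over $j$, set $\eta_0=-\eta_L$, and integrate against $\exp\sum\bar\eta_j\eta_j$. This sums over the horizontal edges. Reordering the $\chi$'s produces the sign $(-1)^{\sum_jn_j(e_j+e_L)}$, which cancels the inserted signs in the even sector. The Gaussian integral therefore represents $U$ as

$$\det(a-gS)\exp\Big\{\frac ga\,\bar\chi\cdot\chi-\frac{c^2}a(\bar\chi+\chi)\cdot S(a-gS)^{-1}(\bar\chi-\chi)\Big\},$$

where $(S\chi)_j=\chi_{j-1}$ is the antiperiodic shift. The inverse exists since $|g|<a$.

Now put $f_j=L^{-1/2}\sum_qe^{iqj}f_q$, with $e^{iqL}=-1$. In the block $\{q,-q\}$, both one-particle states have eigenvalue $O_q=g\delta+2\Delta\cos q$. On the states $|0\rangle$ and $if_q^\dagger f_{-q}^\dagger|0\rangle$ the block is

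$$\begin{pmatrix}A_q&2c^2\sin q\\2c^2\sin q&B_q\end{pmatrix},\qquad \begin{aligned}A_q&=a^2+g^2-2ag\cos q,\\B_q&=b^2+g^2+2bg\cos q.\end{aligned} \tag{19}$$

Its determinant is $O_q^2$, and $A_q+B_q-O_qX=F(X,2\cos q)$. We showed that this does not vanish for $X\in[-2,2]$. The eigenvalues of (19) therefore satisfy $|\lambda_+|>|O_q|\ge|\lambda_-|$ for every $q$. The leading eigenvector of $U$ is thus the product of the eigenvectors for $\lambda_+$.

Define

$$\beta_\pm=\frac{b\pm g}{a\mp g},\qquad k=\frac{\beta_++\beta_-}{1+\beta_+\beta_-}=\frac{4c^2}{a^2+b^2-2g^2}.$$

At $y=0$ this $k$ is the modulus in (17). We always have $|\beta_-|<1$. We also have $|\beta_+|<1$, unless $g$ is real and $2g>\delta$.

With $z=e^{iq}$, direct expansion gives

$$A_q-B_q+4ic^2\sin q=(a^2-g^2)(1-\beta_+/z)(1+\beta_-z).$$

The product of this expression with its value at $-q$ is $(\lambda_+-\lambda_-)^2$. Hence

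$$\phi(z)\equiv\frac{A_q-B_q+4ic^2\sin q}{\lambda_+-\lambda_-}=\left[\frac{(1-\beta_+/z)(1+\beta_-z)}{(1-\beta_+z)(1+\beta_-/z)}\right]^{1/2}. \tag{20}$$

The branch is fixed by continuity and $\phi(-1)=1$, which holds because $|A_\pi|>|B_\pi|$.

**§ Toeplitz determinants.** Write $\phi_j$ for the Fourier coefficients of $\phi$, and $D_n(\phi)=\det(\phi_{j-m})_{0\le j,m<n}$. Put $f_j^\pm=f_j^\dagger\pm f_j$. As $L\to\infty$, the spectral projector of (19) gives

$$\langle f_j^-f_m^+\rangle=-\phi_{j-m},\qquad\langle f_j^\pm f_m^\pm\rangle=\pm\delta_{jm}.$$

Let $s^x,s^y$ be Pauli matrices in the occupation basis. Then $s_j^xs_{j+1}^x=f_j^-f_{j+1}^+$ and $s_j^ys_{j+1}^y=f_{j+1}^-f_j^+$. As for the XY chain [12], Wick's theorem gives

$$\langle s_0^xs_n^x\rangle=D_n(-z\phi),\qquad\langle s_0^ys_n^y\rangle=D_n(-\phi/z).$$

The spin $\tau_j$ acts as $\mathcal Ks_j^x\mathcal K^{-1}=\kappa^{\pm1}s_j^++\kappa^{\mp1}s_j^-$, with the upper signs for even $j$. Since $U$ is symmetric,

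$$\langle s^+_0s^\pm_n\rangle=\langle s^-_0s^\mp_n\rangle=\tfrac14\langle s^x_0s^x_n\mp s^y_0s^y_n\rangle.$$

For either parity of $n\ge1$ these combine to the exact formula

$$C(n)=\frac{1+h}2D_n(-z\phi)+\frac{1-h}2D_n(\phi/z),\qquad h=\frac{b^2+g^2}{2bg}. \tag{21}$$

For large $n$ we use the strong Szegő theorem [16]. It states that if $\log\phi=\sum\ell_mz^m$ is analytic near $|z|=1$ and $\ell_0=0$, then $D_n(\phi)\to\exp\sum_{m\ge1}m\ell_m\ell_{-m}$. The coefficients may be complex.

**§ The ordered phase.** Let $\beta_+>1$. Then $\log(-z\phi)$ has $\ell_0=0$ and $\ell_{\pm m}=\mp[\beta_+^{-m}+(-\beta_-)^m]/2m$. Consequently

$$D_n(-z\phi)\to(1+\beta_-/\beta_+)(1-k^{-2})^{1/4}.$$

The other symbol, $\phi/z$, has modulus one and winding number $-2$. Its Toeplitz matrices are contractions, and the infinite Toeplitz operator has a null vector [16]. Truncating that vector shows that the smallest singular value tends to zero, so $D_n(\phi/z)\to0$. The sublattice magnetization $m_s$ is therefore given by

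$$m_s^2\equiv\lim_{n\to\infty}C(n)=\frac{(a-4)(b+g)}{g(a+g)}\,(1-k^{-2})^{1/4}. \tag{22}$$

At $\alpha=0$ we have $g=b=a-8$ and $k=\sinh^2(2/T)$, and (22) reduces to the Onsager–Yang formula.

**§ The disordered phase.** Let $|\beta_\pm|<\rho<1$. Szegő's theorem now gives $D_n(\phi)\to(1-k^2)^{1/4}\neq0$. We treat the shifted determinants by Wu's method [17]. Write $\phi=\phi_>\phi_<$, with

$$\phi_>(z)=\Big[\frac{1+\beta_-z}{1-\beta_+z}\Big]^{1/2},\qquad\phi_<(z)=\frac1{\phi_>(1/z)},\qquad\psi=\frac{\phi_>}{\phi_<}.$$

For large $n$, let $x(z)=\sum_{j=0}^nx_jz^j$ solve $\phi x=1+V+z^{n+1}V'$. Here $V$ contains only negative powers and $V'$ only nonnegative ones. Cramer's rule gives $D_n(-\phi/z)=D_{n+1}(\phi)\,x_n$. With $u=(1+V)/\phi_<$ and $v=V'/\phi_>$,

$$\phi_>x=u+z^{n+1}\psi v,\qquad\phi_<x=u/\psi+z^{n+1}v.$$

The first left side has no negative powers. The second has no powers above $z^n$, and its coefficient of $z^n$ is $x_n$. The Fourier coefficients of $\psi^{\pm1}$ are $O(\rho^{|j|})$. In the $\ell^1$ norm of coefficients we thus get

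$$\|u-1\|=O(\rho^n)\|v\|,\qquad\|v\|=O(\rho^n)\|u\|.$$

Hence $\|u-1\|=O(\rho^{2n})$ and $x_n=(1/\psi)_n+O(\rho^{3n})$. Transposition replaces $\phi$ by $1/\phi$ and gives the corresponding estimate for $D_n(-z\phi)$. Equation (21) becomes

$$C(n)=D_{n+1}(\phi)\Big[\frac{1+h}2\psi_n+\frac{1-h}2\tilde\psi_n+O(\rho^{3n})\Big], \tag{23}$$

where $\tilde\psi(z)=1/\psi(-z)$ is $\psi$ with $\beta_+$ and $\beta_-$ exchanged. We choose $\rho^3<|\beta_+|$, so that the error is negligible.

The function $\psi$ has an inverse square root singularity at $1/\beta_+$ and a weaker square root singularity at $-1/\beta_-$. These points are distinct because $k\ne0$. Darboux's method gives

$$\psi_n=\frac{\beta_+^n}{\sqrt{\pi n}}\left\{\Big[\frac{(1+\beta_-/\beta_+)(1+\beta_+\beta_-)}{1-\beta_+^2}\Big]^{1/2}+O(1/n)\right\}.$$

For real $g$ we have $\beta_+>|\beta_-|$, and the first term of (23) dominates. For imaginary $g$ the two terms are complex conjugates, and $C(n)$ oscillates.

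For the ground states at $\alpha=1$ we have $\beta_\pm=(1\pm3\sqrt3\,i)/14$, $h=i/\sqrt3$ and $k=1/8$. Substitution gives

$$C(n)=\frac2{63^{1/4}}\,\frac{7^{-n/2}}{\sqrt{\pi n}}\Big[\cos\big(n\vartheta-\arcsin\tfrac17\big)+o(1)\Big],\qquad\vartheta=\arctan(3\sqrt3). \tag{24}$$

Since $2\cos2\vartheta=-13/7$ is not an algebraic integer, $\vartheta/\pi$ is irrational. The signs along these diagonals therefore never become periodic. This is consistent with the irregular signs reported in [3].

## 3 Final Comments

The generalized zero-temperature model, studied in [2] for $r\le1$, has three regimes. For $0<r<4$ the diagonal correlations oscillate and decay by a factor $\sqrt{r/(3r+4)}$ per step. For $4<r<r_c$ they decay exponentially and are positive at large distance. For $r>r_c=2+2\sqrt2$ there is long-range order, and (22) becomes

$$m_s=\frac{\big[1-16(1+r)^2/r^4\big]^{1/8}}{\big[1-(1-\sqrt{1-4/r}\,)^2\big]^{1/2}}. \tag{25}$$

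The same formulas give the phase diagram at positive temperature. From the definitions,

$$4g^2-\delta^2=4r^2\big[2(1-y^2)^2-(1+y^2+2/r)^2\big].$$

Using (3), the critical line $2g=\delta$ is therefore

$$2e^{-4(1-\alpha)/T_c}+(\sqrt2+1)\,e^{-8/T_c}=\sqrt2-1. \tag{26}$$

For $\alpha\ge1$ this equation has no solution, and the free energy is analytic at every $T>0$. For $\alpha<1$ the left side increases from $0$ to $3+\sqrt2$ with positive derivative. There is then exactly one transition, and $2g-\delta$ vanishes linearly at it. Equation (26) gives Onsager's value at $\alpha=0$, and the known value $T_c\approx1.2619$ at $\alpha=\frac12$ [3, 18].

Near the transition,

$$F=(\delta-2g)^2+(g\delta+2\Delta)(\theta_1^2+\theta_2^2)+O(\theta_1^4+\theta_2^4).$$

The free energy thus has a singular part proportional to $(T-T_c)^2\log|T-T_c|$, and (22) gives $m_s\propto(T_c-T)^{1/8}$. The transition is continuous with these Ising singularities for every $\alpha<1$, which excludes the tricritical point considered in [3].

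As $\alpha\to1^-$, Eq. (26) gives $T_c\sim4(1-\alpha)/\log(2+2\sqrt2)$. The parameter $r$ of [2] thus labels the direction from which the point $\alpha=1$, $T=0$ is approached, and $r_c$ is the direction of the critical line.
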